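\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\T}{^{\top}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
\newcommand{\bTh}{\boldsymbol{\Theta}}
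\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\PLT}{P_{\mathrm{LT}}}

\title{A Bivariate Gaussian Source on a Gaussian MAC with Feedback:\\
Optimal Distortions above the Uncoded Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two transmitters that each observe one component of a memoryless bivariate Gaussian source and share a Gaussian multiple-access channel with perfect feedback. Lapidoth and Tinguely gave a necessary condition for a pair of squared-error distortions to be achievable. They found an optimal pair when the signal-to-noise ratio (SNR) is below a threshold, and the leading asymptotic term at high SNR.

We give optimal distortion pairs in closed form at every SNR above the threshold. We also prove that the necessary condition is sufficient on a large explicit set. At high SNR this set contains every fixed ratio of the two distortions except one. In the symmetric case, which has the exceptional ratio, we determine the least required power to within $\rho N$ at every distortion, where $\rho$ is the source correlation and $N$ the noise variance. Finally, we prove that the exception cannot be removed in general: for weakly correlated sources the necessary condition is not sufficient in the symmetric case.
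\end{abstract}

\section{Introduction}

This paper continues the study by Lapidoth and Tinguely \cite{LTfb} of a bivariate Gaussian source that is sent by two separate transmitters over a Gaussian multiple-access channel (MAC) with feedback. The question is which pairs of mean squared errors the receiver can attain with given transmit powers.

Three results are proved in \cite{LTfb}: a necessary condition of cut-set type, the optimality of uncoded transmission up to an SNR threshold, and the first-order optimality of source-channel separation at high SNR. Related work treats the channel without feedback \cite{LT,MLK}, lossless transmission with feedback \cite{OM}, and unrestricted bandwidth \cite{Jain}. For a correlation strictly between zero and one, we know of no earlier result that identifies an optimal distortion pair above the threshold.

We identify such pairs at every SNR above the threshold, and at high SNR we obtain the distortion region exactly outside a narrow strip. For independent source components the necessary condition is sufficient, by Ozarow's theorem \cite{Oz}. This and our results suggest that it might be sufficient for all small distortions, and in particular in the symmetric case above the threshold. We show that it is sufficient there up to an additive constant in the power, but that the exact statement is false. The precise minimum power in the symmetric case remains open.

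\section{Problem Statement}

\subsection{Setup}

The source pairs $(S_{1,k},S_{2,k})$ are independent and identically distributed (IID) centered Gaussian vectors with correlation coefficient $\rho$. Transmitter~$i$ knows $\bS_i=(S_{i,1},\dots,S_{i,n})$ and the past channel outputs. At time $k\in\{1,\dots,n\}$ it sends $X_{i,k}=f_{i,k}(\bS_i,Y^{k-1})$, and the channel delivers
\[
Y_k=X_{1,k}+X_{2,k}+Z_k .
\]
The noise $\{Z_k\}$ is IID $\mathcal N(0,N)$ and independent of the source. The inputs must satisfy $\frac1n\sum_k\E[X_{i,k}^2]\le P_i$, where $P_i>0$. The receiver computes estimates $\hat\bS_1,\hat\bS_2$ from $\bY=Y^n$.

\begin{dfn}
A pair $(D_1,D_2)$ is \emph{achievable} if some sequence of such schemes has $\varlimsup_n\frac1n\E\|\bS_i-\hat\bS_i\|^2\le D_i$ for $i=1,2$. An achievable pair is \emph{optimal} if no other achievable pair is at most as large in both coordinates.
\end{dfn}

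\subsection{Normalization}

By rescaling (see \cite[Reduction 2.1]{LTfb}) we may take unit source variances, $N=1$, and $\rho\ge0$. Powers are thus measured in units of $N$. We assume $0<\rho<1$, use natural logarithms, and write
\[
\br=1-\rho^2,\qquad a=\frac1{\br},\qquad
\mathsf J_0=a\begin{pmatrix}1&-\rho\\-\rho&1\end{pmatrix},\qquad
v_i=\frac{\br}{D_i}-1 .
\]
Here $\mathsf J_0$ is the precision (inverse covariance) matrix of the source, and $\det\mathsf J_0=a$. We work in the set
\[
\mathscr D=\{(D_1,D_2):\ v_1>0,\ v_2>0,\ v_1v_2\ge\rho^2\},
\]
which is the low-distortion set $\mathscr D_2$ of \cite{LTfb} together with its upper boundary.

\subsection{Symmetric Version and a Closure Property}

In the symmetric version $P_1=P_2=P$ and $D_1=D_2=D$. We denote by $P^*(D)$ the infimum of the powers at which $(D,D)$ is achievable, and by $D^*(P)$ the least distortion achievable at power $P$.

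\begin{rmk}\label{rmk:closure}
Suppose that for every $\epsilon>0$ and all large $n$ one can send $n$ source pairs in $(1+\epsilon)n$ channel uses, with powers $P_i+\epsilon$ and distortions $D_i+\epsilon$. Then $(D_1,D_2)$ is achievable. Indeed, one can describe only a fraction $1-O(\epsilon)$ of the source, estimate the rest by zero, stay silent in the remaining channel uses, and let $\epsilon$ decrease slowly with $n$. In particular, the infimum $P^*(D)$ is attained.
\end{rmk}

\section{Main Results}

\subsection{The Necessary Condition}

On $\mathscr D$ the necessary condition of \cite{LTfb} reads as follows.

\begin{thm}[Lapidoth, Tinguely {\cite[Theorems 3.1 and 3.2]{LTfb}}]\label{thm:LT}
If $(D_1,D_2)\in\mathscr D$ is achievable, then for some $\hat\rho\in[0,1]$
\begin{equation}\label{eq:LT}
\frac{\br}{D_1D_2}\le1+P_1+P_2+2\hat\rho\sqrt{P_1P_2},\qquad
v_i\le P_i(1-\hat\rho^2),\quad i=1,2 .
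\end{equation}
\end{thm}

Dropping the constraint on $v_2$ and eliminating $\hat\rho$, we see that \eqref{eq:LT} implies
\begin{equation}\label{eq:one}
v_1\le P_1\qquad\text{and}\qquad
\frac{\br}{D_1D_2}\le1+P_1+P_2+2\sqrt{P_2(P_1-v_1)} .
\end{equation}
Decreasing $D_1$ or $D_2$ increases the left-hand side of the second inequality and does not increase its right-hand side. Hence an achievable pair in $\mathscr D$ that satisfies this inequality with equality is optimal.

The condition under which \cite[Theorem 3.6]{LTfb} proves uncoded transmission optimal is equivalent, after factoring, to $\sqrt{P_1P_2}\le\rho/\br$. We refer to $\rho/\br$ as the \emph{threshold}.

\subsection{Sufficiency of the Necessary Condition}

Our main result follows. It and its corollaries also hold with the two transmitters interchanged.

\begin{thm}\label{thm:main}
Let $(D_1,D_2)\in\mathscr D$ satisfy \eqref{eq:one}, and put $\gamma=\sqrt{(P_1-v_1)/P_2}$. Suppose that there is a $u$ with $\rho^2/v_2\le u<v_1$ such that
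\begin{equation}\label{eq:test}
\big(|u-\gamma|+\gamma\ell(1+u)\big)^2\le u(v_1-u)\left(1+u-\frac{(1+\gamma)^2}{1+v_1}\right),
\end{equation}
where $\ell=0$ if $u=\rho^2/v_2$, and $\ell=\sqrt{u(1+v_2)/(u+\rho^2)}$ otherwise. Then $(D_1,D_2)$ is achievable.
\end{thm}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The scheme uses three known tools: hybrid analog-digital coding \cite{LT,MLK,WNC}, the block-Markov cooperation of Cover and Leung \cite{CL}, and linear feedback \cite{Oz,Kim}. What is new is how they are matched. The analog part is just strong enough to make the two reconstruction errors uncorrelated. The linear filters are chosen so that, given everything Transmitter~2 knows, its best prediction of $X_{1,k}$ is $\gamma X_{2,k}$. Both properties are needed for equality in \eqref{eq:one}.

The first consequence is an optimal pair at every SNR not covered by \cite{LTfb}.

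\begin{cor}[Every SNR above the Threshold]\label{cor:all}
Let $\sqrt{P_1P_2}>\rho/\br$, and let $\gamma$ be the positive root of
\begin{equation}\label{eq:gamma}
P_2\,\gamma(\gamma+\br)=\rho^2(1+P_1).
\end{equation}
Then the pair
\begin{equation}\label{eq:pair}
D_1=\frac{\rho^2}{P_2\,\gamma(1+\gamma)},\qquad D_2=\frac{\br\,\gamma}{\gamma+\rho^2}
\end{equation}
is achievable and optimal. So is every sufficiently close pair that satisfies the second inequality in \eqref{eq:one} with equality.
\end{cor}

\begin{proof}
By \eqref{eq:gamma} and \eqref{eq:pair},
\[
1+v_1=\frac{\br P_2\gamma(1+\gamma)}{\rho^2}=1+P_1-\gamma^2P_2,\qquad v_2=\frac{\rho^2}{\gamma}.
\]
So $\gamma$ is the number defined in Theorem~\ref{thm:main}. Moreover $(1+v_1)(1/D_2-1)=(1+\gamma)^2P_2$, which is equality in \eqref{eq:one}.

The inequality $v_1>\gamma$ is equivalent to $\gamma>\rho^2/(\br P_2)$. Since the left-hand side of \eqref{eq:gamma} increases in $\gamma$, this is equivalent to $\br^2P_1P_2>\rho^2$, and so it holds. Thus $v_1v_2>\rho^2$.

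Take $u=\rho^2/v_2=\gamma$, so that $\ell=0$. The left-hand side of \eqref{eq:test} is zero, and the right-hand side is $\gamma(1+\gamma)(v_1-\gamma)^2/(1+v_1)>0$. The strict inequalities persist for nearby pairs with $u=\rho^2/v_2$.
\end{proof}

\begin{rmk}
At the threshold, \eqref{eq:pair} is the distortion pair of the uncoded scheme. Above it, the scheme for \eqref{eq:pair} sends both components uncoded at powers whose geometric mean equals the threshold. The remaining power carries a digital refinement of $\bS_1$, which Transmitter~2 decodes from the feedback and helps to forward.
\end{rmk}

The second consequence is an exact description of a large part of the distortion region.

\begin{cor}[Exact Region outside a Strip]\label{cor:strip}
Suppose that
\begin{equation}\label{eq:strip}
D_2\le\frac{1-\rho^2}{1+\rho^2}\qquad\text{and}\qquad
\frac1{\sqrt{D_1}}-\sqrt{\frac{P_1}{P_2}}\,\frac1{\sqrt{D_2}}\ \ge\ \frac2{\sqrt{1-\rho^2}} .
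\end{equation}
Then $(D_1,D_2)$ is achievable if, and only if, \eqref{eq:one} holds.
\end{cor}

\begin{proof}
Put $s=\sqrt{1+v_1}$. By \eqref{eq:strip}, $v_2\ge\rho^2$ and $s\ge2$. So the pair lies in $\mathscr D$, and \eqref{eq:one} is necessary.

Conversely, assume \eqref{eq:one}. As $\gamma\le\sqrt{P_1/P_2}$, we have $s\ge2+\gamma\sqrt{1+v_2}$. Take $u=s-1$, which lies in $[\rho^2/v_2,v_1)$, and put $g=1+\gamma$. Then $\gamma\ell\le s-2$ and $g\le s-1$. The left-hand side of \eqref{eq:test} is therefore at most $(s(s-1)-g)^2$, and the right-hand side equals $s^2(s-1)^2-g^2(s-1)^2/s$. So \eqref{eq:test} follows from
\[
g\left(1+\frac{(s-1)^2}{s}\right)\le(s-1)s\le2s(s-1).\qedhere
\]
\end{proof}

\begin{rmk}
Fix the ratios $P_1/P_2$ and $D_1/D_2$, with $P_1D_1\ne P_2D_2$. Then \eqref{eq:strip} or its mirror image holds as soon as the distortions are small enough. For every such ratio, the high-SNR limit of \cite[Theorem 3.5]{LTfb} is thus replaced by an exact formula at finite SNR. For equal powers, \eqref{eq:LT} is necessary and sufficient whenever $D_1,D_2\le\br/(1+\rho^2)$ and $|D_1^{-1/2}-D_2^{-1/2}|\ge2/\sqrt{\br}$.
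\end{rmk}

\subsection{The Symmetric Case}

The symmetric case has $P_1D_1=P_2D_2$ and so is not covered by Corollary~\ref{cor:strip}. For $D\ge1-\rho$, uncoded transmission is optimal \cite{LTfb}. For $D<1-\rho$, put
\begin{equation}\label{eq:sym}
d=\frac{\br}{D}>1+\rho,\qquad v=d-1,\qquad p=\frac{d^2}{\br}-1,\qquad r=1-\frac{2v}{p}.
\end{equation}
Since $p\ge d^2-1$, we have $(d-1)/(d+1)\le r<1$. Condition \eqref{eq:LT} requires $2P(1+\hat\rho)\ge p$ and $P(1-\hat\rho^2)\ge v$. The least such $P$ makes both tight, at $\hat\rho=r$, and equals
\[
\PLT(D)=\frac{p^2}{4(p-v)} .
\]

\begin{thm}\label{thm:gap}
For every $\rho\in(0,1)$ and every $D\in(0,1-\rho)$,
\[
\PLT(D)\le P^*(D)\le\PLT(D)+\rho .
\]
\end{thm}

\begin{proof}
See Appendix~\ref{app:gap}.
\end{proof}

Since $4\PLT(D)=\br/D^2+\br/D+O(1)$ as $D\to0$, we obtain the term that follows the one found in \cite{LTfb}.

\begin{cor}
In the symmetric case, as $P\to\infty$,
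\[
D^*(P)=\sqrt{\frac{1-\rho^2}{4P}}+\frac{1-\rho^2}{8P}+O\big(P^{-3/2}\big).
\]
\end{cor}

\subsection{The Necessary Condition Is Not Always Sufficient}

The gap in Theorem~\ref{thm:gap} cannot be replaced by zero.

\begin{thm}\label{thm:conv}
Let $D<1-\rho$. If $r^2>\rho v$ in the notation of \eqref{eq:sym}, then $P^*(D)>\PLT(D)$. This holds in particular when $\rho<(d-1)/(d+1)^2$, and hence, for each fixed $D\in(0,1)$, for all sufficiently small $\rho>0$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

For example, when $\rho=0.1$ the pair $(0.33,0.33)\in\mathscr D$ satisfies \eqref{eq:LT} at $P=\PLT(0.33)\approx2.687$, but it is not achievable at that power.

The proof shows that equality in \eqref{eq:LT} makes two conflicting demands. For the errors to be independent, the inputs must have a fresh analog component. For the inputs to have correlation $r$, that component must be small. The proof builds on dependence balance \cite{HW}, on auxiliary receivers \cite{TU,GK}, and on the device from \cite{WTV} of revealing a variable that makes the source components independent.

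\section{Summary}

For a bivariate Gaussian source on a Gaussian MAC with feedback, we proved the following.
\begin{itemize}
\item At every SNR above the threshold, the pair \eqref{eq:pair} and an arc around it are optimal (Corollary~\ref{cor:all}).
\item The necessary condition of \cite{LTfb} is sufficient under \eqref{eq:test} (Theorem~\ref{thm:main}), and in particular under \eqref{eq:strip} (Corollary~\ref{cor:strip}).
\item In the symmetric case, that condition gives the least power to within $\rho N$ (Theorem~\ref{thm:gap}). For weak correlation it does not give it exactly (Theorem~\ref{thm:conv}).
\end{itemize}
We have not determined the whole distortion region. In particular, we do not know $P^*(D)$ exactly for $D<1-\rho$, nor whether uncoded transmission remains optimal somewhat beyond the threshold.

\appendix

\section{A Coding Lemma}\label{app:lemma}

Both achievability results follow from one lemma. Throughout this appendix $\{i,j\}=\{1,2\}$.

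A \emph{test scheme} of length $t$ is specified by numbers $q,b_1,b_2\ge0$ and $h_1,h_2$, by $t\times t$ matrices $\mathsf A_1,\mathsf A_2$, and by centered Gaussian vectors $\bTh_1,\bTh_2\in\mathbb R^t$, which may be degenerate. Let $\bS_i$ and $\bZ$ be source and noise blocks of length $t$, and let $\mathbf N_i,\mathbf N_i'$ be standard Gaussian vectors. The source pair, $\bZ$, and all the $\bTh_i,\mathbf N_i,\mathbf N_i'$ are mutually independent. Define
\begin{align*}
\bW_i&=\sqrt q\,\bS_i+\mathbf N_i, & \bE_i&=\bS_i-\E[\bS_i\mid\bW_1,\bW_2],\\
\bU_i&=\sqrt{b_i}\,\bE_i+\mathbf N_i', & \bV_i&=h_i\bE_i+\mathsf A_i\bU_i+\bTh_i,\\
\tY&=\bV_1+\bV_2+\bZ, & \tilde X_{i,k}&=V_{i,k}-\E[V_{i,k}\mid\tilde Y^{k-1}].
\end{align*}
Given $\tY$ and all the $\bW_i,\bU_i,\bTh_i$, the source pairs are independent Gaussians with precision matrix
\begin{equation}\label{eq:J}
\mathsf J=\mathsf J_0+\begin{pmatrix}q+b_1+h_1^2&h_1h_2\\h_1h_2&q+b_2+h_2^2\end{pmatrix}.
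\end{equation}
Let $\one=(1,1)\T$.

\begin{lm}\label{lm:code}
Suppose that for every $t$ there is a test scheme, with $q,b_i,h_i$ not depending on $t$, such that:
\begin{enumerate}
\item[(i)] $\frac1t\log\det\Cov(\bV_i+\bZ\mid\bE_j)\to\log(\mathsf J_{ii}/a)$ for $i=1,2$;
\item[(ii)] the covariance matrix $\mathsf C_k$ of $(\tilde X_{1,k},\tilde X_{2,k})$ does not depend on $t\ge k$ and converges to some $\mathsf C$ as $k\to\infty$;
\item[(iii)] for some $\boldsymbol\kappa\in\mathbb R^2$, the matrix $\mathsf K=\mathsf C+\boldsymbol\kappa\boldsymbol\kappa\T$ satisfies $\mathsf K_{ii}\le P_i$ for $i=1,2$, and $\det\mathsf J/a\le1+\one\T\mathsf K\one$.
\end{enumerate}
Then the pair $\big((\mathsf J^{-1})_{11},(\mathsf J^{-1})_{22}\big)$ is achievable.
\end{lm}

\begin{proof}
\emph{Information balance.} Let $(\bS_1',\bS_2',\bW_1',\bW_2')$ be an independent copy of $(\bS_1,\bS_2,\bW_1,\bW_2)$. It stands for the next source block, which is described one block in advance. Put
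\[
\Xi_i=(\bE_i,\bS_i'),\qquad\Omega_i=(\bU_i,\bTh_i,\bW_i'),\qquad I_i=I(\Omega_i;\Xi_i).
\]
Then $\Omega_1-\Xi_1-\Xi_2-\Omega_2$ is a Markov chain. Write $\Xi=(\Xi_1,\Xi_2)$ and $\Omega=(\Omega_1,\Omega_2)$.

Let $\mathbf Q$ be a further independent standard Gaussian vector. The inputs $X_{i,k}=\tilde X_{i,k}+\kappa_iQ_k$ produce
\begin{equation}\label{eq:innov}
Y_k=(\kappa_1+\kappa_2)Q_k+\tilde Y_k-\E[\tilde Y_k\mid\tilde Y^{k-1}].
\end{equation}
Anyone who knows $\mathbf Q$ can therefore compute $\tY$ causally from $\bY$. Put $R_0=I(\mathbf Q;\bY)$. The innovations of $\tY$ are independent, with variances $1+\one\T\mathsf C_k\one$. Hence
\[
I(\Xi,\Omega;\tY)+R_0=\tfrac12\sum_{k\le t}\log\big(1+\one\T(\mathsf C_k+\boldsymbol\kappa\boldsymbol\kappa\T)\one\big)
=\tfrac t2\log(1+\one\T\mathsf K\one)+o(t).
\]
By the chain rule, \eqref{eq:J}, and (i),
\begin{align}
I_i-I(\Omega_i;\tY,\Xi_j,\Omega_j)
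&=I(\Xi_i;\Omega_i,\tY\mid\Xi_j,\Omega_j)-I(\Xi_i,\Omega_i;\tY\mid\Xi_j,\Omega_j)\notag\\
&=\tfrac t2\log(\mathsf J_{ii}/a)-\tfrac12\log\det\Cov(\bV_i+\bZ\mid\bE_j)=o(t).\label{eq:b1}
\end{align}
Next, $I_1+I_2-I(\Omega_1;\Omega_2)=I(\Omega;\Xi)$ and $I(\Xi;\Omega,\tY)=\frac t2\log(\det\mathsf J/a)$. So (iii) gives
\begin{equation}\label{eq:b2}
I_1+I_2-I(\Omega_1;\Omega_2)-I(\Omega;\tY)-R_0=I(\Xi;\Omega,\tY)-I(\Xi,\Omega;\tY)-R_0\le o(t).
\end{equation}
Finally, $I(\Omega_1;\Omega_2)+I(\Omega;\tY)=I(\Omega_i;\tY,\Omega_j)+I(\Omega_j;\tY)$, and $I(\Omega_j;\tY)\le I_j+o(t)$ by \eqref{eq:b1}. Thus \eqref{eq:b2} implies
\begin{equation}\label{eq:b3}
I_i-I(\Omega_i;\tY,\Omega_j)-R_0\le o(t).
\end{equation}
Given $\epsilon>0$, fix $t$ so large that the left-hand sides of \eqref{eq:b1}--\eqref{eq:b3} are at most $\epsilon t$ and the average power of $X_{i,k}$ is at most $P_i+\epsilon$.

\emph{Scheme.} We use $B$ blocks, each consisting of $L$ runs of the test scheme. Rates are in nats per run. For each block draw independently:
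\begin{itemize}
\item for each $i$, a codebook of rate $I_i+\epsilon t$ with entries IID as $\Omega_i$, and a uniformly random hash of its index, of rate $4\epsilon t$;
\item a uniformly random binning of the index pairs, of rate $(R_0-\epsilon t)^+$;
\item a codebook of that same rate with entries IID as $\mathbf Q$.
\end{itemize}
At the start of a block, both transmitters know the advance descriptions $\bW_1,\bW_2$ of the current source block and the bin of the previous index pair. Transmitter~$i$ computes its sequence of $\Xi_i$'s. It draws an index with probability proportional to the likelihood of this sequence given the corresponding codeword, as in \cite{SCP}. It then forms $\bV_i$ and sends $\tilde X_{i,k}+\kappa_iQ_k$ in each run, where the $\mathbf Q$-codeword is the one indexed by the bin. By \eqref{eq:innov}, it can do so causally.

After the block, the two hashes are sent one at a time with ordinary channel codes, in $O(\epsilon Lt)$ extra channel uses. Because of the feedback, all three terminals can decode them. Transmitter~$j$ then decodes index $i$ from its hash and $(\tY,\Xi_j,\Omega_j)$. This supplies what both transmitters need for the next block. The advance descriptions of the first source block (chosen in the same way from separate codebooks) and the bin of the last index pair are also sent in extra channel uses. Their number does not depend on $B$.

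The receiver decodes every $\mathbf Q$-codeword, treating the rest of \eqref{eq:innov} as noise, and recovers $\tY$. It decodes each index pair from $\tY$, the bin, and the hashes. Its estimate is the conditional mean of the source in the test scheme, truncated to squared norm at most $2Lt$ per block and component. A transmitter falls silent if continuing would raise its energy in the $B$ blocks above $BLt(P_i+2\epsilon)$.

\emph{Analysis.} Let $L\to\infty$ with $B$ and $t$ fixed. We use the soft-covering lemma \cite{HV,Cuff}, which holds for general alphabets. It states that for a random codebook of rate above $I(\Omega_i;\Xi_i)$, passing a uniformly chosen codeword through the channel from $\Omega_i$ to $\Xi_i$ gives an output law whose expected total variation distance from the IID law tends to zero.

Consequently, the joint law of the $\Xi_i$-sequence, the codebook, and the index is asymptotically the following ideal one. The chosen codeword is generated from the $\Xi_i$-sequence by the test channel, its index is uniform, and all other codewords are independent of these. The $\Xi_i$-sequence has the same law in both models, so we may make this replacement for both transmitters, block after block. In the ideal model, with earlier decoding steps taken to be correct, the runs of a block are IID copies of the test scheme.

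Each decoder tests information densities against thresholds slightly below their means. The true codewords pass with probability tending to one. A wrong $\Omega_i$-codeword passes Transmitter~$j$'s test with exponent arbitrarily close to $I(\Omega_i;\tY,\Xi_j,\Omega_j)$. At the receiver the exponent is $I(\Omega_i;\tY,\Omega_j)$ if only index $i$ is wrong, and $I(\Omega_1;\Omega_2)+I(\Omega;\tY)$ if both are wrong. A wrong candidate must also match the hashes and, at the receiver, the bin. By \eqref{eq:b1}--\eqref{eq:b3}, each union bound has exponent at least $\epsilon t$, up to the slack in the thresholds. The $\mathbf Q$-codeword is decoded reliably because it is independent of the noise in \eqref{eq:innov} and its rate is below $R_0$ or zero.

By the law of large numbers, with probability tending to one no transmitter falls silent, no estimate is truncated, and the empirical distortions are at most $(\mathsf J^{-1})_{ii}+\epsilon$. Fix codebooks, hashes, bins, and encoder randomness for which this remains true. The truncation makes the empirical distortions uniformly integrable, so their expectations are at most $(\mathsf J^{-1})_{ii}+\epsilon+o(1)$. Taking $B$ large and applying Remark~\ref{rmk:closure} completes the proof.
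\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $v=v_1$, $g=1+\gamma$, and $\lambda=\max\{1,\ell\}$. Then $(1+\rho^2/u)\lambda^2=1+v_2$ and $P_1=v+\gamma^2P_2$. Conditions \eqref{eq:one} and \eqref{eq:test} give
\begin{equation}\label{eq:two}
a(1+v)(1+v_2)\le1+v+g^2P_2,\qquad g^2\le(1+u)(1+v).
\end{equation}

\subsection{The Test Scheme}

Take $q=0$, so that $\bE_i=\bS_i$, and
\[
h_1=\sqrt{au},\qquad h_2=\rho\sqrt{a/u},\qquad b_1=a(v-u),\qquad b_2=a(v_2-\rho^2/u).
\]
Since $h_1h_2=a\rho$, \eqref{eq:J} gives $\mathsf J=\diag(1/D_1,1/D_2)$.

Let $\mathsf L$ be the $t\times t$ matrix with ones just below the diagonal and zeros elsewhere. Put
\[
\mathsf M=\Id+\gamma\ell\,\mathsf L,\qquad\boldsymbol\psi=(1,\ell,\dots,\ell^{t-1})\T,\qquad
\mathsf G=\sqrt{a/u}\;\mathsf M^{-1}(g\Id-\mathsf M).
\]
Then $\det\mathsf M=1$ and $(g\Id-\mathsf M)\boldsymbol\psi=\gamma\mathbf e_1$, where $\mathbf e_1$ is the first unit vector.

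For Transmitter~2, take $\mathsf A_2=0$ and $\bTh_2=\omega\boldsymbol\psi$ with $\omega\sim\mathcal N(0,1)$. For Transmitter~1, take $\mathsf A_1=(\mathsf G-h_1\Id)/\sqrt{b_1}$ and
\begin{equation}\label{eq:theta}
\Cov(\bTh_1)=(1+v)(\mathsf M\T\mathsf M)^{-1}-\Id-\br\,\mathsf G\mathsf G\T-\mathsf A_1\mathsf A_1\T .
\end{equation}
Thus $\bV_1=\mathsf G\bS_1+\mathsf A_1\mathbf N_1'+\bTh_1$ and $\bV_2=h_2\bS_2+\omega\boldsymbol\psi$.

We must check that \eqref{eq:theta} is positive semidefinite. Put $\zeta=g/(1+u)$ and $\mathsf R=\mathsf M-\zeta\Id$. Then $\mathsf M\mathsf A_1=-(1+u)\mathsf R/\sqrt{u(v-u)}$, and completing the square gives
\[
\mathsf M\mathsf M\T+\frac1u(g\Id-\mathsf M)(g\Id-\mathsf M)\T=\frac{g^2}{1+u}\Id+\frac{1+u}{u}\mathsf R\mathsf R\T .
\]
Therefore
\[
\mathsf M\Cov(\bTh_1)\mathsf M\T=\Big(1+v-\frac{g^2}{1+u}\Big)\Id-\frac{(1+u)(1+v)}{u(v-u)}\,\mathsf R\mathsf R\T .
\]
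The operator norm of $\mathsf R$ is at most $|1-\zeta|+\gamma\ell=|u-\gamma|/(1+u)+\gamma\ell$. By \eqref{eq:test}, the matrix is positive semidefinite.

\subsection{Verifying the Conditions of Lemma~\ref{lm:code}}

\emph{Condition (i).} The vector $\bS_1-\rho\bS_2$ is independent of $\bS_2$ and has covariance $\br\Id$. So by \eqref{eq:theta},
\[
\tilde\bZ=\mathsf M(\bV_1+\bZ-\rho\mathsf G\bS_2)
\]
has covariance $(1+v)\Id$ and is independent of $(\bS_2,\omega)$. Hence $\det\Cov(\bV_1+\bZ\mid\bS_2)=(1+v)^t$. Also,
\[
\Cov(\bV_2+\bZ\mid\bS_1)=(1+\rho^2/u)\Id+\boldsymbol\psi\boldsymbol\psi\T ,
\]
whose log-determinant is $t\log\big((1+\rho^2/u)\lambda^2\big)+O(1)=t\log(1+v_2)+O(1)$. Since $\mathsf J_{ii}/a=1+v_i$, this proves (i).

\emph{Condition (ii).} Since $\rho\mathsf M\mathsf G=h_2(g\Id-\mathsf M)$,
\begin{equation}\label{eq:key}
\mathsf M\tY=\tilde\bZ+h_2(g\Id-\mathsf M)\bS_2+\mathsf M\bV_2=\tilde\bZ+g\bV_2-\gamma\omega\mathbf e_1 .
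\end{equation}
The matrix $\mathsf M$ is lower triangular and invertible, so $\tilde Z_k$ is independent of $(\bV_2,\tilde Y^{k-1})$. For $k\ge2$, row $k$ of \eqref{eq:key} reads
\[
V_{1,k}+Z_k=\gamma V_{2,k}+\tilde Z_k-\gamma\ell\,\tilde Y_{k-1}.
\]
Subtracting the conditional mean given $\tilde Y^{k-1}$ yields $\tilde X_{1,k}-\gamma\tilde X_{2,k}+Z_k=\tilde Z_k$. As $Z_k$ is independent of $(\tilde X_{1,k},\tilde X_{2,k})$, the variable $\tilde X_{1,k}-\gamma\tilde X_{2,k}$ has variance $v$ and is uncorrelated with $\tilde X_{2,k}$. Thus, for $k\ge2$,
\[
\mathsf C_k=\begin{pmatrix}v+\gamma^2w_k&\gamma w_k\\\gamma w_k&w_k\end{pmatrix},\qquad
w_k=h_2^2+\psi_k^2\Var(\omega\mid\tilde Y^{k-1}).
\]
By \eqref{eq:key}, the entries of $\mathsf M\tY$ are observations of $\omega$ in independent noises of variance $\nu=1+v+g^2h_2^2$. The gain is $1$ at time $1$ and $g\ell^{k-1}$ at time $k\ge2$. Summing the geometric series gives
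\[
w_k\to w=h_2^2+\nu(\lambda^2-1)/g^2 .
\]
No $\mathsf C_k$, including $\mathsf C_1$, depends on $t$. This proves (ii).

\emph{Condition (iii).} The second inequality in \eqref{eq:two}, together with $uh_2^2=a\rho^2=a-1$, gives $\nu\le(1+v)(a+h_2^2)$. Hence, by the first inequality in \eqref{eq:two},
\[
1+v+g^2w=\lambda^2\nu\le(1+v)\,a\,(1+\rho^2/u)\lambda^2=a(1+v)(1+v_2)\le1+v+g^2P_2 .
\]
So $w\le P_2$. With $\boldsymbol\kappa=\sqrt{P_2-w}\,(\gamma,1)\T$ we obtain $\mathsf K_{ii}=P_i$ and
\[
1+\one\T\mathsf K\one=1+v+g^2P_2\ge a(1+v)(1+v_2)=\det\mathsf J/a .
\]
Lemma~\ref{lm:code} now shows that $(D_1,D_2)$ is achievable. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

The lower bound is Theorem~\ref{thm:LT}. For the upper bound we describe the source in advance, send the residual uncoded, and superpose Ozarow's scheme \cite{Oz}. In Lemma~\ref{lm:code} take
\[
q=a(d-1-\rho),\qquad h_1=h_2=\sqrt{a\rho},\qquad b_i=0,\qquad\mathsf A_i=0 .
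\]
Then $\mathsf J=\Id/D$. Let $\lambda=\sqrt{d-\rho}>1$, and let $\Theta_{1,k}=\lambda^k\omega_1$ and $\Theta_{2,k}=(-\lambda)^k\omega_2$, where $\omega_1,\omega_2$ are independent standard Gaussians.

The residual pair $(E_{1,k},E_{2,k})$ has precision matrix $\mathsf J_0+q\Id$. Hence $h_1E_{1,k}+h_2E_{2,k}+Z_k$ has variance $\nu=d/(d-2\rho)$, and
\[
\Var(h_1E_{1,k}-h_2E_{2,k})=\frac{2\rho}{d},\qquad
\Var(h_iE_{i,k}+Z_k\mid E_{j,k})=\frac{d}{d-\rho}.
\]
The limit in (i) is therefore $\log\big(\lambda^2d/(d-\rho)\big)=\log d$, as required.

Given $\tilde Y^{k-1}$, the pair $(\Theta_{1,k},\Theta_{2,k})$ has precision matrix
\[
\lambda^{-2k}\Id+\frac1\nu\sum_{s=1}^{k-1}\lambda^{-2s}\begin{pmatrix}1&(-1)^s\\(-1)^s&1\end{pmatrix}.
\]
Its eigenvalues along $(1,1)$ and $(1,-1)$ tend to $2/(\nu(\lambda^4-1))$ and $2\lambda^2/(\nu(\lambda^4-1))$. So (ii) holds, with $\mathsf C_{11}=\mathsf C_{22}$. The limiting variance of $\tilde X_{1,k}+\tilde X_{2,k}$ is $\nu\lambda^4-1$, and that of $\tilde X_{1,k}-\tilde X_{2,k}$ is
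\[
\Delta=\nu(\lambda^2-\lambda^{-2})+\frac{2\rho}{d}
=d+\rho+\frac{\rho^2}{d-\rho}+\frac{2\rho}{d}-\frac{d\,\br}{(d-\rho)(d-2\rho)} .
\]
Since $d(d-2\rho)\ge\br$,
\[
\nu\lambda^4=d^2\Big(1+\frac{\rho^2}{d(d-2\rho)}\Big)\le\frac{d^2}{\br}=1+p .
\]
We can thus choose $\kappa_1=\kappa_2$ so that $\one\T\mathsf K\one=p$. Then (iii) holds with $P=(p+\Delta)/4$.

On the other hand, $4\PLT=p+\Delta_0$, where
\[
\Delta_0=\frac{pv}{p-v}=d-\rho^2-\frac1d+\frac{\rho^4}{d-\br}.
\]
We bound the last term of $\Delta$ above by $-\br/d$, bound the last term of $\Delta_0$ below by $\rho^4/d$, and use $d\ge1+\rho$. This gives
\[
\Delta-\Delta_0\le\rho+2\rho^2+\frac{2\rho+\rho^2-\rho^4}{1+\rho}
=4\rho-\frac{\rho(1-\rho)(1+\rho-\rho^2)}{1+\rho}\le4\rho .
\]
Hence $P^*(D)\le\PLT(D)+\rho$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

The last sentence of the theorem follows from the first claim, because $r\ge(d-1)/(d+1)$ and $v=d-1$. For the first claim, assume that $r^2>\rho v$. By Remark~\ref{rmk:closure}, it suffices to derive a contradiction from a sequence of schemes that achieves $(D,D)$ at $P=\PLT(D)$. Recall that $2P(1+r)=p$ and $P(1-r^2)=v$. Put $c=a\rho$, and fix $\eta$ with
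\begin{equation}\label{eq:eta}
c\rho v/r^2<\eta<c .
\end{equation}
All $o(\cdot)$ terms refer to $n\to\infty$, and $\bS=(\bS_1,\bS_2)$.

We use the following property repeatedly. For fixed $\mathbf y$, the input sequence $\mathbf x_i$ is a function of $\mathbf s_i$. So the joint density of $(\bS_1,\bS_2,\bY)$ has the form
\begin{equation}\label{eq:factor}
F_1(\mathbf s_1,\mathbf y)\,F_2(\mathbf s_2,\mathbf y)\,
\exp\big(c\langle\mathbf s_1,\mathbf s_2\rangle-\langle\mathbf x_1,\mathbf x_2\rangle\big).
\end{equation}
The same holds with the inputs and outputs truncated at any time.

\subsection{Consequences of Equality in the Necessary Condition}

\begin{lm}\label{lm:tight}
We have $\frac1n\E\langle\bX_1,\bX_2\rangle\ge rP-o(1)$ and $I(\bS_1;\bS_2\mid\bY)=o(n)$.
\end{lm}

\begin{proof}
The distortion constraints give $h(\bS_i\mid\bY)\le\frac n2\log(2\pi eD)+o(n)$. Hence
\[
\log(1+p)-o(1)\le\tfrac2nI(\bS;\bY)\le\log\big(1+2P+\tfrac2n\E\langle\bX_1,\bX_2\rangle\big),
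\]
which proves the first claim. It follows that $\frac1n\E\|\bX_i-r\bX_j\|^2\le v+o(1)$. Since $X_{j,k}$ is a function of $(\bS_j,Y^{k-1})$, this gives $\frac2nI(\bS_i;\bY\mid\bS_j)\le\log d+o(1)$. Therefore
\begin{align*}
I(\bS_1;\bS_2\mid\bY)&=I(\bS_1;\bS_2)+I(\bS_1;\bY\mid\bS_2)+I(\bS_2;\bY\mid\bS_1)-I(\bS;\bY)\\
&\le\tfrac n2\big(-\log\br+2\log d-\log(1+p)\big)+o(n)=o(n).\qedhere
\end{align*}
\end{proof}

\subsection{The Analog Component Is Small}

For $l,m>0$, let $\bO_i^{l,m}$ consist of $\sqrt l\,\bS_i$ and $\sqrt m\,\bX_i$, each observed in fresh standard Gaussian noise. These observations, and those introduced below, are not fed back to the transmitters.

\begin{lm}\label{lm:small}
There are $l>c$ and $m_0>1$ with the following property. For every $m_1>m_0$ and all large $n$,
\[
h(\bS_i\mid\bS_j,\bY,\bO_i^{l,m})\ge\frac n2\log\frac{2\pi e}{\eta m}
\qquad\text{for all }m\in[m_0,m_1]\text{ and }\{i,j\}=\{1,2\}.
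\]
\end{lm}

\begin{proof}
By symmetry we may take $i=2$. With fresh standard Gaussian noises, define
\[
\mathbf T_0=\sqrt l\,\bS_2+\frac c{\sqrt l}\,\bS_1+\mathbf N_0,\qquad
T_k=\sqrt m\,X_{2,k}-\frac1{\sqrt m}\,X_{1,k}+N_k,
\]
and let $\mathcal F_k=(\mathbf T_0,Y^{k-1},T^{k-1})$. The likelihoods of $\mathbf T_0$ and of the $T_k$ cancel the two cross terms in \eqref{eq:factor}. So $\bS_1$ and $\bS_2$, and with them $X_{1,k}$ and $X_{2,k}$, are conditionally independent given $\mathcal F_k$.

Put $w_i=\frac1n\sum_k\E\Var(X_{i,k}\mid\mathcal F_k)$. The correlation of the inputs equals that of their conditional means given $\mathcal F_k$. By the Cauchy--Schwarz inequality and Lemma~\ref{lm:tight},
\begin{equation}\label{eq:cs}
(P-w_1)(P-w_2)\ge r^2P^2-o(1).
\end{equation}

Given $(\bS_2,\mathcal F_k)$, the pair $(Y_k,T_k)$ is an observation of $X_{1,k}$ at SNR $1+1/m$. Given $(\bS_1,\mathcal F_k)$, it is an observation of $X_{2,k}$ at SNR $1+m$. The chain rule and Jensen's inequality give
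\begin{align}
\tfrac2nI(\bS_1;\bY,T^n\mid\bS_2,\mathbf T_0)&\le\log\big(1+(1+1/m)w_1\big),\label{eq:w1}\\
\tfrac2nI(\bS_2;\bY,T^n\mid\bS_1,\mathbf T_0)&\le\log\big(1+(1+m)w_2\big).\label{eq:w2}
\end{align}

Let $l'=c^2/l$. Given $(\bS_2,\mathbf T_0)$, the entries of $\bS_1$ are independent Gaussians of variance $1/(a+l')$. The pair $(\bS_2,\mathbf T_0)$ also provides an observation of $\bS_1$ at SNR $l'$, with noise independent of $(\bS_1,\bY)$. Combining it linearly with $\hat\bS_1$ gives a mean squared error of at most $1/(ad+l')+o(1)$. So the left-hand side of \eqref{eq:w1} is at least $\log\frac{ad+l'}{a+l'}-o(1)$, and
\[
w_1\ge\underline w-o(1),\qquad\text{where}\quad
\underline w=\frac{v}{(1+l'/a)(1+1/m)}\ge v\Big(1-\frac{c\rho}{l}-\frac1m\Big).
\]
Since $P-\underline w\ge P-v=r^2P$, \eqref{eq:cs} yields
\[
w_2\le P\,\frac{v-\underline w}{P-\underline w}+o(1)\le\frac v{r^2}\Big(\frac{c\rho}{l}+\frac1m\Big)+o(1),
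\]
uniformly in $m\ge1$.

Given $(\bS_1,\bY)$, observing $(\mathbf T_0,T^n)$ is equivalent to observing $\bO_2^{l,m}$. Also, $h(\bS_2\mid\bS_1,\mathbf T_0)=\frac n2\log\frac{2\pi e}{a+l}$. So by \eqref{eq:w2},
\[
2\pi e\exp\Big(-\frac2nh(\bS_2\mid\bS_1,\bY,\bO_2^{l,m})\Big)
\le(a+l)\left[1+(1+m)\frac v{r^2}\Big(\frac{c\rho}l+\frac1m\Big)\right]+o(1),
\]
uniformly for $m$ in a bounded interval. As $m\to\infty$, the main term divided by $m$ tends to $(1+a/l)\,c\rho v/r^2$. By \eqref{eq:eta}, this is less than $\eta$ when $l$ is large.
\end{proof}

\subsection{Concluding the Proof}

We use the derivatives of mutual information in a Gaussian channel \cite{PV,PP}. Let $\boldsymbol\xi$ be a random vector with finite second moments, let $\Pi$ be positive definite, and let $\bO=\Pi^{1/2}\boldsymbol\xi+\mathbf N$ with $\mathbf N$ independent standard Gaussian. Put $\Phi=\Cov(\boldsymbol\xi\mid\bO)$. Then the derivatives with respect to $\Pi$ in a symmetric direction $\mathsf B$ are
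\begin{equation}\label{eq:hess}
\partial_{\mathsf B}I(\boldsymbol\xi;\bO)=\tfrac12\E\tr(\mathsf B\Phi),\qquad
\partial^2_{\mathsf B}I(\boldsymbol\xi;\bO)=-\tfrac12\E\big\|\Phi^{1/2}\mathsf B\Phi^{1/2}\big\|_F^2 .
\end{equation}
We apply \eqref{eq:hess} conditionally on $\bY$, so from now on $\Phi=\Cov(\boldsymbol\xi\mid\bY,\bO)$. Averaging over $\bY$ is justified because comparison with the estimator $\Pi^{-1/2}\bO$ bounds $\E\|\Phi\|_F^2$ in terms of $\Pi$ alone.

Take $l$ and $m_0$ from Lemma~\ref{lm:small}, and let $m_1>m_0$. Let $\boldsymbol\xi=(\bS_1,\bS_2,\bX_1,\bX_2)$, and let $\mathsf F$ be the $2n\times2n$ matrix that swaps the two halves of a vector. For $m\in[m_0,m_1]$ and $\tau\in[0,1]$ put
\[
\Pi=\diag(l\Id,m\Id)+\tau(\mathsf B_S-\mathsf B_X),\qquad
\mathsf B_S=\diag(c\mathsf F,0),\qquad\mathsf B_X=\diag(0,\mathsf F).
\]
This matrix is positive definite because $l>c$ and $m>1$. Define the seminorm
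\[
\|\mathsf B\|_*^2=\int_{m_0}^{m_1}\!\!\int_0^16\tau(1-\tau)\,\E\big\|\Phi^{1/2}\mathsf B\Phi^{1/2}\big\|_F^2\,d\tau\,dm .
\]
We estimate it for $\mathsf B_S-\mathsf B_X$, for $\mathsf B_S$, and for $\mathsf B_X$.

\emph{The difference.} Let $\phi(\tau)=I(\bS_1;\bS_2\mid\bY,\bO)\ge0$. Given $(\bS_j,\bY)$, observing $\bO$ is equivalent to observing $\bO_i^{l,m}$, whatever the value of $\tau$. Hence in
\[
\phi(\tau)=I(\bS_1;\bS_2\mid\bY)+I(\bS_1;\bO\mid\bS_2,\bY)+I(\bS_2;\bO\mid\bS_1,\bY)-I(\boldsymbol\xi;\bO\mid\bY)
\]
only the last term depends on $\tau$.

At $\tau=0$, the vector $\bO$ consists of separate noisy functions of $(\bS_1,\bY)$ and of $(\bS_2,\bY)$, so $\phi(0)\le I(\bS_1;\bS_2\mid\bY)$. At $\tau=1$, the likelihood of $\bO$ cancels the cross terms in \eqref{eq:factor}, so $\phi(1)=0$. Integration by parts gives
\[
\int_0^1\tau(1-\tau)\phi''(\tau)\,d\tau=\phi(0)+\phi(1)-2\int_0^1\phi(\tau)\,d\tau\le I(\bS_1;\bS_2\mid\bY).
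\]
By \eqref{eq:hess} and Lemma~\ref{lm:tight},
\begin{equation}\label{eq:n1}
\|\mathsf B_S-\mathsf B_X\|_*^2=o(n).
\end{equation}

\emph{The source part.} Let $\Phi_S$ and $\Phi_X$ be the two diagonal $2n\times2n$ blocks of $\Phi$. By the arithmetic-geometric mean inequality,
\[
\big\|\Phi^{1/2}\mathsf B_S\Phi^{1/2}\big\|_F^2=c^2\big\|\Phi_S^{1/2}\mathsf F\Phi_S^{1/2}\big\|_F^2\ge2nc^2(\det\Phi_S)^{1/n}.
\]
By Lemma~\ref{lm:small},
\[
h(\bS\mid\bY,\bO)\ge h(\bS_1\mid\bS_2,\bY,\bO)+h(\bS_2\mid\bS_1,\bY,\bO)\ge n\log\frac{2\pi e}{\eta m}.
\]
The Gaussian entropy bound and Jensen's inequality then give $\E(\det\Phi_S)^{1/n}\ge(\eta m)^{-2}$. Thus, for large $n$,
\begin{equation}\label{eq:n2}
\|\mathsf B_S\|_*^2\ge\frac{2nc^2}{\eta^2}\Big(\frac1{m_0}-\frac1{m_1}\Big).
\end{equation}

\emph{The input part.} By the Cauchy--Schwarz inequality and \eqref{eq:hess},
\[
\E\big\|\Phi^{1/2}\mathsf B_X\Phi^{1/2}\big\|_F^2=\E\tr(\mathsf F\Phi_X\mathsf F\Phi_X)\le\E\tr\Phi_X^2=-\frac{\partial}{\partial m}\E\tr\Phi_X .
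\]
The inputs are observed with precision matrix $m\Id-\tau\mathsf F\succeq(m-1)\Id$, so $\E\tr\Phi_X\le2n/(m-1)$. Integrating over $m$ gives
\begin{equation}\label{eq:n3}
\|\mathsf B_X\|_*^2\le\frac{2n}{m_0-1}.
\end{equation}

Combine \eqref{eq:n1}--\eqref{eq:n3} by the triangle inequality. Letting $n\to\infty$ and then $m_1\to\infty$, we obtain $c^2/\eta^2\le m_0/(m_0-1)$. Lemma~\ref{lm:small} remains true when $m_0$ is increased, so $c\le\eta$. This contradicts \eqref{eq:eta}. \hfill$\Box$

\end{document}
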